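\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\GG{\Gamma}
\newcommand\cJ{{\mathcal J}}
\newcommand\cK{{\mathcal K}}
\newcommand\cD{{\mathcal D}}
\newcommand\cH{{\mathcal H}}
\newcommand\cF{{\mathcal F}}
\newcommand\bH{{\mathbf H}}
\newcommand\wM{\widetilde{\mathcal M}}
\newcommand\tpi{\tilde\pi}
\newcommand\dd{\partial}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ssm{\smallsetminus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Separating twists and the Johnson kernel\\ of a partitioned surface}
\author{Claude}
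\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a compact oriented surface of genus $g$ whose boundary components are partitioned into blocks. We determine the quotient of the Johnson kernel of $S$ by the subgroup generated by the separating twists which respect the partition. This quotient was known to be trivial when all blocks are singletons (Boggi) and when $g\geq 2$ (Putman). We prove that it is trivial if and only if $g\geq 2$, or every block has at most two elements, or $S$ is a pair of pants. In particular, the genus hypothesis in Putman's theorem is necessary, as he expected.

For $g=1$, the quotient is an extension of a lattice in a product of seven-dimensional Heisenberg groups, one for each triple contained in a block, by an elementary abelian $3$-group of explicit rank. For $g=0$, it embeds in an explicit product of mapping class groups of punctured spheres.
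\end{abstract}

\section{Introduction}

Let $\wM_{g,n}$, for $2g-2+n>0$, be the moduli stack of stable $n$-pointed complex curves of genus $g$ whose dual graph is a tree. Its fundamental group is the quotient of the mapping class group $\GG_{g,n}$ by the subgroup $\cK_{g,n}$ which the separating Dehn twists generate. Johnson \cite{J2} characterized this subgroup for $n\leq 1$. Boggi \cite[Theorem~3.13]{B1} then proved that, for all $g$ and $n$,
\begin{equation}\label{boggi}
\cK_{g,n}=\ker\big(\GG_{g,n}\to\mathrm{Out}(\Pi_{g,n}/W^3\Pi_{g,n})\big).
\end{equation}
Here $\Pi_{g,n}$ is the fundamental group of the punctured surface, $W^2\Pi_{g,n}$ is the kernel of its map to the homology of the closed surface, and $W^3\Pi_{g,n}=[\Pi_{g,n},W^2\Pi_{g,n}]$.

The same question arises for every partition $P$ of the marked points. In terms of moduli, one keeps only the curves of compact type in which no node separates two points of the same block. In terms of topology, one considers a connected subsurface $S$ of a closed surface $\Sigma$, and $P$ records which boundary components of $S$ lie on the same component of the complement. Let $\cJ(S,P)$ be the part of the Johnson kernel of $\Sigma$ supported on $S$, and let $\cK(S,P)$ be generated by the twists along the circles in $S$ which separate $\Sigma$. The failure of (\ref{boggi}) is measured by the group
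$$\cD(S,P):=\cJ(S,P)/\cK(S,P).$$

Boggi's theorem says that $\cD(S,P)$ is trivial, in every genus, for the partition into singletons. Putman \cite[Theorem~A]{P2} proved that it is trivial for every partition when the genus $g$ of $S$ is at least $2$, and Church \cite{C} gave an intrinsic definition of $\cJ(S,P)$. Putman expected his restriction on the genus to be necessary, and conjectured that a certain commutator of twists on a three-holed torus is not in $\cK(S,P)$. The recent papers \cite{B2} and \cite{L-W} treat a different problem, namely which types of separating twists are needed to generate $\cK_{g,n}$ or its image in the relative completion.

The purpose of this paper is to characterize $\cK(S,P)$ for all $S$ and $P$. In Theorem~\ref{main}, it is proved that \emph{$\cD(S,P)$ is trivial if and only if $g\geq 2$, or all blocks have at most two elements, or $S$ is a pair of pants.} In the remaining cases the group is infinite, and it is described as follows.

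For $g=1$, the basic case is the three-holed torus with a single block. There $\cD(S,P)$ is a lattice $\cH$ in the real Heisenberg group of dimension $7$. For blocks of arbitrary sizes $n_i$, Theorem~\ref{genus1} gives an exact sequence
$$1\to(\Z/3)^{s}\to\cD(S,P)\to\cH^{r},\qquad r=\sum_i\binom{n_i}{3},\quad s=\sum_i\binom{n_i-1}{4},$$
in which the last map has image of finite index. The torsion is detected by the action on Burnside quotients of exponent $3$. Thus, two explicit invariants decide whether an element of the Johnson kernel is a product of separating twists.

For $g=0$, an element of $\cJ(S,P)$ lies in $\cK(S,P)$ exactly when it becomes trivial on every punctured sphere obtained by keeping one block and at most one further puncture (Theorem~\ref{genus0}). In this case $\cD(S,P)$ is torsion free, and it is either trivial or not finitely generated.

As in \cite{P2}, we argue by induction on the number of boundary components, using a Birman exact sequence. The base of the induction is (\ref{boggi}). The new work is the computation of the kernel of this sequence in genus $0$ and $1$. Its main part is Section~\ref{torus}, on the group obtained from the fundamental group of a torus with holes by making every one-holed torus subgroup nilpotent of class two.

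\section{The Johnson kernel of a partitioned surface}\label{partitioned}

This section fixes the notation and sets up the induction. Propositions~\ref{comparison} and~\ref{birman} are versions of results in \cite{C} and \cite{P2}. We prove them in the form needed here, with no restriction on the genus of $S$.

We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. The descending central series of a group $G$ is $G=G^{[1]}\geq G^{[2]}\geq\cdots$, and $\tau_\gamma$ is the Dehn twist along $\gamma$.

Let $S$ be a compact connected oriented surface of genus $g$ with $n\geq1$ boundary components, called \emph{holes}. Let $\GG(S)$ be its mapping class group relative to the boundary, and let $P=\{P_0,P_1,\ldots\}$ be a partition of the holes. A separating circle is \emph{$P$-separating} if each block lies on one side of it. The twists along such circles generate the normal subgroup $\cK(S,P)$.

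Let $V$ be the quotient of $H_1(S)$ by the sums of the boundary classes in each block. Put $W^2=\ker(\pi_1(S)\to V)$ and $W^3=[\pi_1(S),W^2]$. Choose disjoint circles $u_i$, each cutting off a planar surface with holes $P_i$. There is a free basis of $\pi_1(S)$ consisting of $2g$ handle generators, loops around all but one of the holes of each block, and the $u_i$ for $i\neq0$. If $F$ is the group generated by the basis elements other than the $u_i$, then
\begin{equation}\label{basis}
\pi_1(S)/W^3\cong F/F^{[3]}\times\bigoplus_{i\neq0}\Z u_i.
\end{equation}

The \emph{Johnson kernel} $\cJ(S,P)$ consists of the $f\in\GG(S)$ with the following property. For every path $\alpha$ with ends on $\dd S$, the loop $f(\alpha)\alpha^{-1}$ lies in $W^2$, and it lies in $W^3$ if both ends are in the same block. A $P$-separating circle lies in $W^2$ and has zero algebraic intersection with the paths of the latter kind. So $\cK(S,P)\leq\cJ(S,P)$, and we denote the quotient by $\cD(S,P)$. Capping a hole with a disc induces homomorphisms on all three groups. If all blocks are singletons, the boundary twists lie in $\cK(S,P)$, and (\ref{boggi}) gives $\cD(S,P)=1$; for the disc and the annulus this is obvious.

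\begin{lemma}\label{boundary}
Suppose that $S$ is not an annulus. If a product $\prod\tau_\beta^{k_\beta}$ of boundary twists lies in $\cJ(S,P)$, then $k_\beta=0$ unless $\{\beta\}$ is a block.
\end{lemma}
\begin{proof}
An arc joining two holes $\beta,\beta'$ of a block $P_i$ gives $k_\beta[\beta]=k_{\beta'}[\beta']$ in $V$. If $|P_i|\geq3$, these two classes are independent. If $|P_i|=2$, we get $k_{\beta'}=-k_\beta$, and then $u_i^{k_\beta}\in W^3$. But $u_i$ has infinite order modulo $W^3$ by (\ref{basis}): either another block can be taken as $P_0$, or $u_i$ is a product of $g\geq 1$ handle commutators.
\end{proof}

Let $\Sigma$ be a closed surface of genus at least $2$, with fundamental group $\Pi$. Its Johnson kernel is the kernel of $\GG(\Sigma)\to\mathrm{Out}(\Pi/\Pi^{[3]})$. In studying a subsurface of $\Sigma$, nothing is lost by adding to it the discs in its complement.

\begin{proposition}\label{comparison}
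Let $S\subset\Sigma$ have complementary components $C_i$, none of them a disc, and let $P_i=\dd C_i$. Extension by the identity maps $\cJ(S,P)$ isomorphically onto the group of elements of the Johnson kernel of $\Sigma$ supported on $S$.
\end{proposition}
\begin{proof}
We first check that $V\to H_1(\Sigma)$ and $W^2/W^3\to\Pi^{[2]}/\Pi^{[3]}=\wedge^2H_1(\Sigma)/\Z\theta$ are injective, where $\theta$ is the symplectic class. The circles $u_i$ give a symplectic splitting $H_1(\Sigma)=H\oplus\bigoplus H_i$ with all $H_i\neq0$. We have $V=H\oplus\bigoplus V_i$, with $V_i\subset H_i$ isotropic. The loop $u_i$ maps, up to sign, to the symplectic class of $H_i$, no nonzero multiple of which lies in $\wedge^2V_i$. Hence the $u_i$ with $i\neq0$ are independent modulo $\wedge^2V+\Z\theta$, and the claim follows from (\ref{basis}).

Choose a base point in each $C_i$. An element $f\in\GG(S)$ extends to an element of the Johnson kernel if and only if there are loops $h_i$ at these points such that $f(\alpha)\equiv h_i\alpha h_j^{-1}$ modulo $\Pi^{[3]}$, for all paths $\alpha$ from the $i$-th point to the $j$-th. If $f\in\cJ(S,P)$, we can take for $h_i$ the central element $f(\alpha)\alpha^{-1}$, where $\alpha$ is any path in $S$ from $P_i$ to $P_0$.

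Conversely, suppose that the $h_i$ exist. Then $h_i$ commutes with $\pi_1(C_i)$ modulo $\Pi^{[3]}$. So, for $v\in H_1(C_i)$, the class $[h_i]\wedge v$ is a multiple of $\theta$, hence zero. This forces $[h_i]=0$, unless $C_i$ is an annulus and $[h_i]$ is a multiple of its core. In that case we obtain $[h_i]=0$ after multiplying $f$ by a power of $\tau_\beta\tau_{\beta'}^{-1}$, where $P_i=\{\beta,\beta'\}$; this does not change the extension of $f$. Now all $h_i$ are central modulo $\Pi^{[3]}$, and $f\in\cJ(S,P)$ by the first paragraph.

Finally, these elements $\tau_\beta\tau_{\beta'}^{-1}$ generate the kernel of $\GG(S)\to\GG(\Sigma)$ \cite[Theorem~3.18]{F-M}. By Lemma~\ref{boundary}, this kernel meets $\cJ(S,P)$ trivially.
\end{proof}

Suppose now that $P_0$ contains two holes $\beta$ and $\beta'$. Let $X$ be the surface obtained by capping $\beta$, with induced partition $\hat P$, and let $\pi=\pi_1(X)$. A \emph{lobe} is a subsurface $Y\subset X$ which is cut off by a $\hat P$-separating circle $\gamma_Y$ and does not contain $\beta'$. Let $R\leq W^3\pi$ be the normal closure of the subgroups $[\gamma_Y,\pi_1(Y)]$, for all lobes $Y$.

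\begin{proposition}\label{birman}
The map $\cD(S,P)\to\cD(X,\hat P)$ is a split epimorphism. Its kernel embeds naturally in $W^3\pi/R$, and equals this group if $g\geq1$.
\end{proposition}
\begin{proof}
The kernel of $\GG(S)\to\GG(X)$ is the disc pushing group $\tpi\cong\pi\times\la\tau_\beta\ra$ \cite[\S4.2]{F-M}. A section is obtained by identifying $X$ with the complement in $S$ of a pair of pants containing $\beta$ and $\beta'$. It respects both $\cJ$ and $\cK$. So the map of the statement splits, and its kernel is $(\cJ\cap\tpi)/(\cK\cap\tpi)$.

Let $\alpha$ be an arc from $\beta'$ to $\beta$. For $f\in\tpi$, the loop $f(\alpha)\alpha^{-1}$, read in $X$, is the projection of $f$ to $\pi$, up to inversion. Hence $\cJ\cap\tpi$ projects into $W^3\pi$. It does so injectively, because $[\beta]$ has infinite order in $V$.

The twist along $\gamma_Y$ changes a path with ends outside $Y$ by conjugating each of its excursions into $Y$ by $\gamma_Y^{\pm1}$. Thus $\cK\cap\tpi$ projects into $R$. The commutators of this twist with elements of $\tpi$ show that it projects onto $R$.

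Let $g\geq1$. Then $\pi^{[2]}$ is generated by the simple loops bounding one-holed tori \cite[Appendix~A]{P1}, so the $\gamma_Y$ normally generate $W^2\pi$. Up to conjugation and inversion, $\gamma_Y$ lifts to $x=\tau_{\gamma'}\tau_\beta^{-1}\tau_{\gamma_Y}^{-1}\in\tpi$, where $\gamma'$, $\beta$ and $\gamma_Y$ bound a pair of pants. It remains to show that $[y,x]\in\cJ$ for all $y\in\tpi$.

Embed $S$ in $\Sigma$ as in Proposition~\ref{comparison}, with all $C_i$ of positive genus. By \cite{J1}, the Johnson kernel of $\Sigma$ is the kernel of an equivariant homomorphism from the Torelli group to $\wedge^3H_1(\Sigma)/(\theta\wedge H_1(\Sigma))$, which sends $x$ to $\pm\theta_Y\wedge[\beta]$. Here $\theta_Y$ is the symplectic class of the side of $\gamma_Y$ in $\Sigma$ which contains $Y$. The element $y$ fixes $[\beta]$, and it changes the homology classes of that side by multiples of $[\beta]$. So it fixes $\theta_Y\wedge[\beta]$, and $[y,x]\in\cJ$.
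\end{proof}

A \emph{lasso} is a loop which follows an embedded arc from the base point to a hole, goes once around the hole in the positive direction, and returns. A \emph{system} is a set of lassos around distinct holes whose arcs meet only at the base point. We will use the following standard fact several times.

\begin{lemma}\label{lasso}
If the base point of a surface lies on one hole, the lassos around another hole generate the normal closure of any one of them.
\end{lemma}
\begin{proof}
For a generic immersed arc $w$ from the base point to the hole, let $\ell(w)$ be the corresponding loop. We use induction on the number of double points. Write $w=w_1w_2w_3$, where $w_2$ is a loop and $w_3$ has no double point other than its origin. Push the other strand through this origin along $w_3$ and over the hole, obtaining an arc $w'$. Both $w'$ and $w_1w_3$ have fewer double points than $w$, and $\ell(w)$ is the conjugate of $\ell(w')$ by $\ell(w_1w_3)^{\pm1}$.
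\end{proof}

\section{A quotient of the fundamental group of a torus with holes}\label{torus}

In this section, $X$ is a torus with $m\geq1$ holes and $\pi=\pi_1(X)$. A \emph{dual pair} is a pair of simple loops which meet only at the base point and cross there. Let $Q=Q_m$ be the quotient of $\pi$ by the relations saying that $[x,y]$ commutes with $x$ and $y$, for every dual pair $x,y$. This is the group $\pi/R$ of Proposition~\ref{birman} for the partition with one block. All based homeomorphisms of $X$ act on it, including those which permute the holes. Capping all holes but two gives $\binom m2$ epimorphisms $Q_m\to Q_2$.

Let $\pi^3$ be the subgroup generated by all cubes. By Levi and van der Waerden \cite{L-vdW}, the group $\pi/\pi^3$ is nilpotent of class at most $3$, its two-generator subgroups have class at most $2$, and the triple commutator identifies $(\pi/\pi^3)^{[3]}$ with $\wedge^3H_1(X,\Z/3)$. In particular, $\pi/\pi^3$ is a quotient of $Q$.

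Let $\bH=\C^3\times\R$ be the Heisenberg group, with product
$$(v,s)(v',s')=(v+v',\,s+s'+\tfrac12\mathrm{Im}(\bar v\cdot v')).$$

\begin{theorem}\label{fibre}
The group $\cH:=Q_2^{[3]}$ is isomorphic to a lattice in $\bH$. For all $m\geq1$, the map $Q_m^{[3]}\to\cH^{\binom m2}$ has image of finite index. Its kernel is isomorphic to $(\Z/3)^{\binom{m-1}3}$ and injects into $\pi/\pi^3$.
\end{theorem}

Clearly $Q_1^{[3]}=1$, so let $m\geq2$. We first prove the theorem modulo the intersection of the descending central series, and then show that this intersection is trivial.

\subsection*{Some normal subgroups}

View $X$ as a square with opposite sides identified, with the holes $1,\ldots,m$ placed one above the other. The base point is the lower left corner, $a$ is the bottom side and $b$ is the left side. For $0\leq j\leq m$, let $a_j$ be the loop which goes up along $b$ past $j$ holes, once around horizontally, and back. Thus $a_0=a$ and $a_m={}^ba$, and we put $a_{j+m}={}^ba_j$ for all $j\in\Z$. The group $\pi$ is free on $b,a_0,\ldots,a_{m-1}$. The elements $z_p=a_{p-1}a_p^{-1}$ form a system of lassos in the square, with $z_1\cdots z_m=[a,b]$. The \emph{shift} $a_j\mapsto a_{j+1}$, $b\mapsto b$ is induced by a homeomorphism.

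In $Q$, every dual pair satisfies
\begin{equation}\label{dual}
[x,{}^yx]=1,\qquad {}^yx\cdot{}^{y^{-1}}x=x^2.
\end{equation}
Let $K$ be the normal subgroup of $Q$ generated by the $a_j$. Put $\alpha_k=a_{km}$ and $F_k=\la a_{km},\ldots,a_{(k+1)m}\ra$. By (\ref{dual}) for the pairs $a_j,b$, the group $K$ is generated by any two consecutive $F_k$. Likewise, the group $A$ generated by all the $\alpha_k$ is abelian, and any two consecutive $\alpha_k$ generate it. Let $D_k=[F_k,\alpha_{k+1}]$ be the subgroup generated by the $[w,\alpha_{k+1}]$ with $w\in F_k$.

\begin{lemma}\label{normal}
\begin{enumerate}
\item[(i)] We have $D_k=[F_{k-1},\alpha_{k-1}]$. This group is normal in $K$ and is centralized by $\alpha_k$. Moreover, $[K,\alpha_k]=D_{k-1}D_{k+1}$ and $D_{k+3}=D_k$.
\item[(ii)] Let $w$ be the product, in their natural order, of the lassos of a system in the square. The normal closure $C(w)$ of $[w,\alpha_1]$ in $K$ is normalized by $b^3$, and ${}^bw$ acts on it as $\alpha_1$ does.
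\end{enumerate}
\end{lemma}
\begin{proof}
We may take $k=0$. Let $y$ range over the loops dual to $a$ which cross it in the same direction as $b$. Apply Lemma~\ref{lasso} to $X$ cut along $a$. It shows that the ${}^ya$ generate the normal closure of $\alpha_1$ in $F_0$, and that the ${}^{y^{-1}}a$ generate the normal closure of $\alpha_{-1}$ in $F_{-1}$. By (\ref{dual}), both groups commute with $a$.

The subgroups $[F_0,\alpha_1]$ and $[F_{-1},\alpha_{-1}]$ consist of the words of exponent sum zero in these respective generators. Since ${}^ya=a^2({}^{y^{-1}}a)^{-1}$, they coincide. So $D_0$ is normalized by $F_0$ and $F_{-1}$, hence by $K$. As $[F_0,\alpha_0]=D_1$ and $[F_{-1},\alpha_0]=D_{-1}$, we also get the formula for $[K,\alpha_0]$.

For $i<j<i+m$, let $C_{i,j}$ be the normal closure of $[a_i,a_j]$ in $K$. For $0<j<m$, the pair $a,a_jb$ is dual, and (\ref{dual}) gives
$${}^{a_j}a_m\cdot{}^{a_{j-m}^{-1}}a_{-m}=a^2=a_ma_{-m}.$$
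Therefore $C_{j,m}=C_{-m,j-m}$. Applying the shift, we obtain
\begin{equation}\label{period}
C_{i,j}=C_{j+m,i+2m}=C_{i+3m,j+3m}.
\end{equation}
Since $D_0$ is the product of the $C_{j,m}$, this completes (i).

A homeomorphism supported in the square reduces (ii) to the case $w=z_1\cdots z_j=aa_j^{-1}$. Then $C(w)$ is trivial for $j=m$. Otherwise it equals $C_{j,m}$, which $b^3$ normalizes by (\ref{period}). By (i), the element $a_0$ centralizes $C_{-m,-j}$. Hence its shift $a_{j+m}=({}^bw)^{-1}\alpha_1$ centralizes $C_{j,m}$.
\end{proof}

\subsection*{The Heisenberg representation}

Let $\omega=e^{2\pi i/3}$. Let $\Phi\leq\mathrm U(3)$ be generated by $\mathrm{diag}(1,\omega,\omega^2)$ and the cyclic permutation of the coordinates. It has order $27$ and acts irreducibly on $\C^3$. It preserves the lattice $\bH_\Z=\Z[\omega]^3\times\frac{\sqrt3}4\Z$ of $\bH$. Multiplying both factors by $3^N$ gives normal \emph{congruence subgroups} of $\bH_\Z\rtimes\Phi$, of $3$-power index.

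\begin{lemma}\label{rho}
Let $m=2$. There is a homomorphism $\rho:Q_2\to\bH_\Z\rtimes\Phi$, surjective on $\Phi$, under which $z_1$ and $z_2$ act on $\C^3$ as homotheties of ratio $\omega$ with distinct centres. Moreover, $[K,K\cap\ker\rho]\leq D_1D_2$.
\end{lemma}
\begin{proof}
Let $\bH_1=\C\times\R$ be the three-dimensional Heisenberg group. Call \emph{rotations} the conjugates of $\omega$ in $\bH_1\rtimes\la\omega\ra$. A rotation is determined by its centre in $\C$, and every element with linear part $\omega$ is a rotation times a central element. Write $(g_0,g_1,g_2)$ for the product of the images of three elements under the three coordinate embeddings into $\bH\rtimes\mathrm U(3)$.

For distinct rotations $c,d$, define a representation $\rho_{c,d}$ of the free group $\pi$ by
$$a_0\mapsto(1,c,c^{-1}),\qquad a_1\mapsto(d^{-1},1,d),$$
and by sending $b$ to the permutation which conjugates $(g_0,g_1,g_2)$ to $(g_1,g_2,g_0)$. These formulas do not change if $d$ is multiplied by a central element. Any two pairs $c,d$ differ by a similarity of $\C$, so the kernel of $\rho_{c,d}$ does not depend on the pair. This kernel is invariant under the following three homeomorphisms.
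\begin{itemize}
\item The half twist $\sigma$, which fixes $a_0,b$ and sends $a_1$ to $a_0a_1^{-1}a_2$. It replaces $d$ by $(dc)^{-1}$.
\item The shift. Its square is inner, and its cube exchanges $c$ and $d$.
\item The horizontal twist, which fixes $a_0,a_1$ and sends $b$ to $ba_0$. It conjugates $\rho_{c,d}$ by $(1,c^{-1},1)$.
\end{itemize}
Modulo inner automorphisms, the group they generate contains the braid group of the torus on two strands. Indeed, the shift composed with $\sigma^{\pm 1}$ moves one hole vertically, and the commutator of the twist with the shift moves one hole horizontally. This braid group is transitive on the arcs joining the holes, hence on the one-holed tori in $X$. The image $(c^{-1},c^{-1},c^{-1})$ of $[a,b]$ commutes with the images of $a$ and $b$. So $\rho_{c,d}$ factors through $Q_2$.

Let $\rho=\rho_{c,d}$, where $c,d$ have centres $0,1$. Then $\rho(z_1)=(d,c,c^{-1}d^{-1})$ and $\rho(z_1z_2)=(c^{-1},c^{-1},c^{-1})$, which gives the first assertion.

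Let $U$ be the normal closure in $K$ of all the $a_{3l}$. By (\ref{dual}), the quotient $K/U$ is generated by $a_2$ and $a_5$, and $a_2^3=a_5^3=1$ there. The relation $\sigma(a_3)\sigma(a_7)=\sigma(a_5)^2$ becomes $(a_5a_2)^3=1$. Through the first coordinate of $\rho$, the group $K/U$ acts on $\C$, with $a_2,a_5$ acting as $c,d$. This is the faithful action of the $(3,3,3)$ triangle group, so $K\cap\ker\rho\leq U$. By (\ref{period}), the cube of the shift preserves each $D_k$. Therefore $[K,a_{3l}]=D_1D_2$ for all $l$, and $[K,U]\leq D_1D_2$.
\end{proof}

For $p<q$, let $\rho_{pq}$ be the composition of $\rho$ with the map $Q_m\to Q_2$ which keeps the holes $p,q$. The normal closure of $[[z_p,z_q],[a,b]]$ lies in $Q^{[3]}$ and is killed by the representations attached to the other pairs. Its image under $\rho_{pq}$ has nonzero translation part, so it is a lattice in $\bH$, by irreducibility. Hence
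\begin{equation}\label{lattice}
\text{the $\rho_{pq}$ map $Q^{[3]}$ onto a lattice in $\bH^{\binom m2}$.}
\end{equation}

\subsection*{The graded Lie ring}

Let $\cF^k$ be the weight filtration on $Q$, that is, the smallest filtration by normal subgroups with $\cF^1=Q$, $z_p\in\cF^2$ and $[\cF^i,\cF^j]\leq\cF^{i+j}$. We have $\cF^{2k-1}\leq Q^{[k]}\leq\cF^k$. The associated Lie ring $L$ is generated by $H=\Z a+\Z b$ in weight $1$ and the $z_p$ in weight $2$.

In $L$, we write $xy$ for $[x,y]$ and $xyz$ for $[x,[y,z]]$. The letters $v,w,x$ denote elements of $H$, whose intersection form satisfies $\la a,b\ra=1$. The indices $p,q,r$ are distinct, while $s$ is arbitrary. Put
$$\kappa=ab=\sum_sz_s,\qquad u_{pq}=z_pz_q,\qquad t_{pqr}=z_pz_qz_r,\qquad\zeta_{pq}=[az_p,bz_q].$$

\begin{lemma}\label{lie}
We have $3\kappa z_p=0$. The elements $t_{pqr}$ are alternating in their indices, and $\sum_rt_{pqr}=0$. In weights $\geq5$, the ring $L$ is killed by $3$ and is spanned by the $t_{pqr}$ together with
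\begin{equation}\label{list}
\kappa^iau_{pq},\quad\kappa^ibu_{pq},\quad\kappa^{i+1}u_{pq},\quad\zeta_{pq},\quad[\kappa^iau_{pq},\kappa^ibu_{pq}]\qquad(p<q,\ i\geq0).
\end{equation}
\end{lemma}
\begin{proof}
Besides the relation $H\kappa=0$, we use three facts.

First, $\mathrm{SL}_2(\Z)$ acts on $L$, fixing the $z_p$.

Second, pushing the hole $p$ along a loop of class $x$ acts trivially on $L$, and so induces a derivation $\dd_p^x$ of weight $1$ (compare \cite{Bez}). It is given by
$$\dd_p^xv=\la x,v\ra z_p,\qquad\dd_p^xz_p=xz_p,\qquad\dd_p^xz_q=0.$$
The relative sign is fixed by the relation $ab=\sum z_s$ in the Lie ring of $\pi$.

Third, let $\mathfrak d\subset L$ be the graded subgroup defined by $D_0$. By Lemma~\ref{normal}, it contains the $az_p$, it is stable under brackets with elements of weight $\geq2$, and $a\mathfrak d=0$. In particular, $[\mathfrak d,ay]=0$ whenever $y$ has weight $\geq2$.

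\smallskip\noindent\emph{Step 1.}
Applying $\dd_p^v$ to $w\kappa=0$ gives $wvz_p=\la v,w\ra\kappa z_p$. So $\kappa z_p=abz_p-baz_p=-2\kappa z_p$. Applying $\dd_q^x$ to $vvz_p=0$ gives
\begin{equation}\label{e1}
z_qvz_p=vu_{pq}.
\end{equation}
Hence $vu_{pq}=z_pvz_q-z_qvz_p=-2vu_{pq}$. Also $au_{pq}\in\mathfrak d$, so that $aau_{pq}=0$; by symmetry, $vvu_{pq}=0$ for all $v$. Let $e,e'$ denote any of the elements $z_p$, $u_{pq}$. Polarizing the last identity, we obtain
$$wve=\la v,w\ra\kappa e,\qquad 3\kappa e=0,\qquad 3vu_{pq}=0.$$

Let $E$ be the span of all $\kappa^ive$, and $E_{pq}$ the span of the $\kappa^ivu_{pq}$. We have $\kappa^iae\in\mathfrak d$, while $\kappa^jae'=a\kappa^je'$ and $\kappa e'=-abe'$. The third fact and the symmetry then give
\begin{equation}\label{e2}
[\kappa^ive,\kappa^jve']=0,\qquad[\kappa e',E]=0,\qquad H[E,E]=0.
\end{equation}
In particular, $\zeta_{pq}=\zeta_{qp}$, and $[\kappa y,y']=-[y,\kappa y']$ for $y,y'\in E$.

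\smallskip\noindent\emph{Step 2.}
Applying $\dd_r^x$ to (\ref{e1}) gives $t_{qrp}=t_{rpq}$. So $t=t_{pqr}$ is alternating, and $3t=0$ by the Jacobi identity. Applying $\dd_r^v$ to $xxu_{pq}=0$ gives $z_rxu_{pq}=-xt$. We now compute $\dd_r^xt$ from $t=z_pz_qz_r$ and from $t=z_ru_{pq}$:
$$\dd_r^xt=z_pxu_{rq}=xt,\qquad\dd_r^xt=[xz_r,u_{pq}]=2xt.$$
Thus $t$ is killed by $H$ and by all the derivations, and $[xz_r,u_{pq}]=0$. Applying $\dd_s^v$ to $xt=0$ shows that $t$ is central.

\smallskip\noindent\emph{Step 3.}
Put $u=u_{pq}$. Applying $b$, and then separately $\dd_p^b$, to (\ref{e1}) with $v=a$, we find
$$z_q\kappa z_p=\kappa u+\zeta_{pq}=z_pu-\kappa u.$$
Hence $3\zeta_{pq}=0$, $z_pu=-\kappa u+\zeta_{pq}$ and, exchanging $p$ and $q$, $z_qu=-\kappa u-\zeta_{pq}$. Since $\kappa u=\sum z_su$, it follows that $\sum_rt_{pqr}=0$.

We have $[vz_s,u]=0$ for all $s$. This is Step~2 if $s\neq p,q$. For $s=p$, it follows from Step~2 on expanding $[vz_p,\kappa z_q]=0$, and similarly for $s=q$. So $z_svu=vz_su$. By (\ref{e2}), the operators $z_s$ and $\kappa$ commute on $E$. Therefore $z_s$ acts on $E_{pq}$ as $-\kappa$ if $s\in\{p,q\}$, and as $0$ otherwise. Together with (\ref{e1}) and $\sum z_s=\kappa$, this gives $z_sE\subset E$. Consequently, the subgroup spanned by $H$, the elements $z_p$, $u_{pq}$, $t_{pqr}$, and $E+HE+[E,E]$ is stable under $H$ and the $z_s$. So it equals $L$.

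\smallskip\noindent\emph{Step 4.}
We have $E=\sum Hz_p+\sum E_{pq}$, and it only remains to find generators of $[E,E]$. The brackets $[vz_p,wz_s]$ are combinations of the $\zeta_{pq}$, because $\sum wz_s=0$.

Let $y=\kappa^ivu$. Applying $\dd_r^x$ to $z_ry=0$ gives $[xz_r,y]=-z_r\dd_r^xy$, where
$$\dd_r^xy=\la x,v\ra\kappa^it+\sum_{j<i}\kappa^{i-1-j}[xz_r,\kappa^jvu].$$
By induction on $i$, we get $[Hz_r,E_{pq}]=0$. The centralizer of $E_{pq}$ is stable under all $z_s$, so by (\ref{e1}) it also contains $E_{rs}$ for $s\neq r$. For $y\in E_{pq}$, it follows that
$$[vz_p,y]=-[vz_q,y],\qquad[vz_q,\kappa y]=-[vu,y].$$
Applying $\dd_p^w$ to $[vz_q,u]=0$ gives $[vz_q,wu]=0$.

We are left with the brackets $[\kappa^iau,\kappa^jbu]$. By (\ref{e2}), they are symmetric in $i,j$, and they change sign when one $\kappa$ is moved across. So they vanish when $i+j$ is odd, and otherwise they appear in (\ref{list}), up to sign.
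\end{proof}

\begin{lemma}\label{independent}
Let $m=2$ and $G_k=\rho(\cF^k)$. The element $u_{12}$ and the elements {\rm(\ref{list})} are linearly independent over $\Z/3$ in $\bigoplus_{k\geq4}G_k/G_{k+1}$.
\end{lemma}
\begin{proof}
Put $z=z_2$, so that $u_{12}=\kappa z$ and $\zeta_{12}=-[az,bz]$. In weights $\geq3$, the ring $L$ is spanned by the elements $\kappa^iaz$, $\kappa^ibz$, $\kappa^{i+1}z$ and $\xi_i=[\kappa^iaz,\kappa^ibz]$. Those of weight $\geq4$ are, up to sign, the elements of the statement.

For $k\geq3$, we have $G_k\leq\bH$. Let $\Lambda_k$ be the image of $G_k$ in $\C^3$, a $\Z[\omega]$-lattice of rank $3$, and let $Z_k=G_k\cap\R\cong\Z$. Every congruence subgroup contains $G_N$ for large $N$.

The commutator with $[a,b]$ acts on translations as $\lambda=\omega^{-1}-1$. The spanning set shows that $\Lambda_{k+2}=\lambda\Lambda_k+\Lambda_{k+3}$ for all $k\geq3$. So $\Lambda_{k+2}=\lambda\Lambda_k+\Lambda_N$ for all large $N$, whence $\Lambda_{k+2}=\lambda\Lambda_k$. This has index $27$ in $\Lambda_k$. Apart from the $\xi_i$, exactly three spanning elements have weight $k$ or $k+1$. For $k\geq4$, they are therefore independent in $\bigoplus\Lambda_j/\Lambda_{j+1}$.

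It follows that, for $k\geq4$, the group $Z_k/Z_{k+1}$ is trivial unless $k=6+4i$, when it is generated by $\xi_i$. Since $|\lambda|^2=3$, the class $\xi_i$ is represented by $3^ih$, where $h=\rho([[a,z],[b,z]])\in\R$. Hence $h$ generates $Z_4\otimes\Z_3$, and $3^{i+1}h$ generates $Z_{7+4i}\otimes\Z_3$, where $\Z_3$ denotes the $3$-adic integers. So $3^ih\notin Z_{7+4i}$, that is, $\xi_i\neq0$.
\end{proof}

Let $T$ be the common kernel of the $\rho_{pq}$ on $Q^{[3]}$, and let $M$ be the kernel of $T\to\pi/\pi^3$.

\begin{lemma}\label{residual}
We have $M=\bigcap_kQ^{[k]}$ and $T/M\cong(\Z/3)^{\binom{m-1}3}$. Moreover, $Q^{[3]}/Q^{[4]}$ is a finite $3$-group.
\end{lemma}
\begin{proof}
The group $Q^{[3]}$ is normally generated by the triple commutators in $a,b$ and the $z_p$. Those involving only $a,b$ are trivial. So $Q^{[3]}\leq\cF^4$, and its classes in weight $4$ have the form $\sum n_p\kappa z_p$. Since $\cF^7\leq Q^{[4]}$, the last assertion follows from Lemma~\ref{lie}.

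Consider the leading term of an element of $T$. In weight $4$, the map $\rho_{pq}$ sends $\sum n_s\kappa z_s$ to $(n_q-n_p)u_{12}$. By Lemma~\ref{independent}, all $n_s$ are congruent modulo $3$, and the class is zero. In higher weights, $\rho_{pq}$ kills all the elements $t$, and the elements (\ref{list}) attached to other pairs. By Lemma~\ref{independent} again, a nonzero leading term must be a combination of the $t_{pqr}$, in weight $6$. Thus $T\cap\cF^7\leq\bigcap\cF^k$.

Let $Z\cong(\Z/3)^{m-1}$ be the span of the holes in $H_1(X,\Z/3)$. By Lemma~\ref{lie}, the span of the $t_{pqr}$ is a quotient of $\wedge^3Z$. The group $\pi/\pi^3$ kills $\cF^7$, and the composition $\wedge^3Z\to\wedge^3H_1(X,\Z/3)$ is injective. Since $[z_p,[z_q,z_r]]\in T$, we get $M=T\cap\cF^7$ and $T/M\cong\wedge^3Z$. Finally, $\bigcap Q^{[k]}\leq M$, because $\bH_\Z\rtimes\Phi$ is residually a $3$-group.
\end{proof}

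\subsection*{Residual nilpotence}

The group $Q/M$ embeds in the product of $Q/Q^{[3]}$, $\pi/\pi^3$ and copies of $\bH_\Z\rtimes\Phi$. So it is virtually nilpotent, hence finitely presented, and $M$ is the normal closure of a finite set.

\begin{lemma}\label{central}
Let $M_0$ be maximal among the normal subgroups of $Q$ properly contained in $M$. Then $M/M_0$ is central in $Q/M_0$.
\end{lemma}
\begin{proof}
The subgroup $M$ is characteristic, and $Q$ is generated by images of $a$ under homeomorphisms. So it suffices to show that $A$ acts trivially on every such $M/M_0$. Let $K^+=\la K,b^3\ra$, a normal subgroup of index $3$. Being finitely normally generated under $K^+$, the group $M/M_0$ has a quotient $\Omega$ which is simple as a $K^+$-group. It embeds in the product of the three conjugates of $\Omega$. Suppose, for a contradiction, that $A$ acts nontrivially on $\Omega$.

Say that $\Omega$ \emph{occurs} in a $K^+$-group if it is $K^+$-isomorphic to a quotient of two invariant normal subgroups. If $\Omega$ occurs in an extension, it occurs in the kernel or in the quotient. If it occurs in a product of normal subgroups, it occurs in one of them.

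Since $A$ centralizes $K/D_0D_1D_2$, the group $\Omega$ occurs in some $D_k$. Conjugating by a power of $b$, we may assume that $k=0$. Then $\alpha_0$ and $\alpha_3$ act trivially on $\Omega$, so $\alpha_1$ acts with order exactly $3$. It follows that $\Omega$ does not occur in $D_1D_2$, nor in $K/D_0$. Hence it occurs in $M\cap D_0$. Moreover, $[F_1,\alpha_1]=D_2$ lies in the normal closure of $\alpha_0$ in $K$. So the actions of $F_1$ and $\alpha_1$ on $\Omega$ commute.

Let $C_p$ be the product of the $C(z)$, for all lassos $z$ around the hole $p$ in the square. If $\Omega$ occurs in $C_p$, then ${}^bz$ acts on $\Omega$ as $\alpha_1$ for one such $z$, by Lemma~\ref{normal}. The same then holds for all such $z$, since they are conjugate in $F_0$.

We claim that $\Omega$ occurs in at most two of the $C_p$. Otherwise, there is an ordered system $z,z',z''$ around three such holes for which $\Omega$ occurs in $C(z)$. But $C(z)\leq C(zz'z'')\,C(z'z'')$. The elements ${}^b(zz'z'')$ and ${}^b(z'z'')$ act on $\Omega$ as $\alpha_1^3$ and $\alpha_1^2$, and neither acts as $\alpha_1$. This contradicts Lemma~\ref{normal}(ii).

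After a homeomorphism supported in the square, we may thus assume that $\Omega$ does not occur in $C=\prod_{r\geq3}C_r$. Let $\varphi:Q_m\to Q_2$ cap the holes $r\geq3$. It has a section $\iota$ with image $\la a,b,z_1\ra$, induced by the inclusion of a subsurface. Let primes denote the subgroups of $Q_2$, so that $\varphi(D_k)=D_k'$.

We show that $D_0\cap\ker\varphi=C$. The group $D_0$ is generated by the $[w,\alpha_1]$, where $w$ is a word in $a,z_1,\ldots,z_m$. The letters $a$ can be deleted, because $a$ commutes with the $F_0$-conjugates of $\alpha_1$. Modulo $C$, the letters $z_r$ with $r\geq3$ can then be deleted or inserted at will, by Lemma~\ref{lasso}. So we may take $w\in\la z_1,\,z_2\cdots z_m\ra$, and $D_0=C\cdot\iota(D_0')$. As $\varphi(C)=1$, the assertion follows.

Therefore $\Omega$ occurs in $\varphi(M\cap D_0)\leq K'\cap\ker\rho$. By Lemma~\ref{rho}, the group $A$ acts trivially on $K'\cap\ker\rho$ modulo $D_1'D_2'$. So $\Omega$ occurs in $D_1D_2$, a contradiction.
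\end{proof}

\begin{proof}[Proof of Theorem~\ref{fibre}]
By (\ref{lattice}) and Lemma~\ref{residual}, we only have to show that $M=1$. If not, choose $M_0$ as in Lemma~\ref{central} and put $Q^*=Q/M_0$. Then $M^*=M/M_0$ is central of prime order $\ell$.

Suppose that $\ell=3$. The common kernel of the linear parts of the $\rho_{pq}$ is a finitely generated nilpotent normal subgroup of $Q^*$, of $3$-power index. An element of order $3$ of such a nilpotent group survives in a finite $3$-group quotient. Intersecting the conjugates of the kernel, we see that $M^*$ survives in a finite $3$-group quotient of $Q^*$. This contradicts $M=\bigcap Q^{[k]}$.

Suppose that $\ell\neq3$. Let $N=(Q^*)^{[3]}$, let $\Lambda$ be its image in $\bigoplus_{p<q}\C^3$, and let $Z$ be the kernel. The group $Z/M^*$ is central in $Q/M$. So $Z$ lies in the second centre of $Q^*$, and commutes with $(Q^*)^{[2]}$. By (\ref{lattice}), it is a finitely generated abelian group of rank $\binom m2$. From now on, we tensor all abelian groups with $\Z[1/3]$.

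The element $[a,b]$ is central in $Q^*/N$. It acts trivially on $Z$ and as $\omega^{-1}$ on $\Lambda$. Hence $Z/[N,N]$ is a direct summand of the $Q^*$-module $N/[N,N]$. The coinvariants of the latter vanish by Lemma~\ref{residual}, and the action on $Z$ is unipotent. So $Z/[N,N]=0$, and $Z$ is a quotient of $\wedge^2\Lambda$.

The action on $\Lambda$ factors through a finite $3$-group. So the action on $Z$ is trivial, and $Z$ is a quotient of the coinvariants of $\wedge^2\Lambda$. These form a direct summand, and so are torsion free. The $\binom m2$ real representations $\C^3$ are irreducible of complex type. They are pairwise non-isomorphic, as one sees from the action of the $z_s$. Each carries a single invariant alternating form, up to scalars. So the coinvariants have rank $\binom m2$, and they map isomorphically onto $Z$. Thus $Z$ has no $\ell$-torsion, although it contains $M^*$. This contradiction completes the proof.
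\end{proof}

\section{Surfaces of positive genus}\label{positive}

We return to the notation of Proposition~\ref{birman}. The holes of $X$ which do not belong to $P_0$ are called \emph{outer}, and so are their blocks and lassos. In positive genus, they do not contribute to $W^3\pi/R$.

\begin{lemma}\label{outer}
Let $g\geq1$ and $m=|P_0|-1$. If $g=1$, capping the outer holes induces an isomorphism $W^3\pi/R\cong Q_m^{[3]}$. If $g\geq2$, then $W^3\pi=R$.
\end{lemma}
\begin{proof}
We work in $\pi/R$. Let $Y$ be a lobe whose complement has positive genus, and let $x$ be a nonseparating simple loop in the complement, based on $\gamma_Y$. Choose a one-holed torus $Y'$ which contains $x$ and meets $Y$ along an arc. Both $Y'$ and $Y\cup Y'$ are lobes, so $x$ commutes with $\gamma_{Y'}$ and with $\gamma_Y\gamma_{Y'}$. Such loops $x$, together with $\pi_1(Y)$, generate $\pi$. Hence $\gamma_Y$ is central.

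Let $z$ be an outer lasso, and let $x$ be a nonseparating simple loop meeting its arc only at the base point. Complete $z$ to a system for its block, consecutive around the base point and disjoint from $x$. Its product $zv$ is central, by the first paragraph. For one choice of sign, replacing $z$ by ${}^{x^{\pm1}}z$ gives another system for the same block, whose product is central as well. So $[x^{\pm1},z]$ is central. These loops $x$ generate $\pi$, so $z$ lies in the second centre.

Take the free basis used in (\ref{basis}). By the above, an element of the normal closure of the outer lassos is an ordered product of powers of the following: the $u_i$, the outer basis lassos, and the commutators of these lassos with the basis of $F$, one for each unordered pair. By (\ref{basis}), the exponents are determined by the image in $\pi/W^3\pi$. So this normal closure meets $W^3\pi/R$ trivially. Capping the outer holes maps $W^3\pi$ and $R$ onto the corresponding groups of the capped surface. Hence it does not change $W^3\pi/R$.

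We may thus assume that there are no outer holes, so that $W^3\pi=\pi^{[3]}$. This settles the case $g=1$. For $g\geq2$, the boundaries of the one-holed tori are central and generate the commutator subgroup, so $\pi^{[3]}=R$.
\end{proof}

For $g\geq2$, Proposition~\ref{birman} and (\ref{boggi}) now give Putman's theorem that $\cD(S,P)=1$. For a set $I$ of holes, let $S_I$ be the surface obtained by capping all the other holes, with its induced partition.

\begin{theorem}\label{genus1}
Let $g=1$, and let the blocks of $P$ have sizes $n_i$. Put $r=\sum\binom{n_i}3$ and $s=\sum\binom{n_i-1}4$.
\begin{enumerate}
\item[(i)] For every triple $I$ contained in a block, $\cD(S_I)$ is isomorphic to the lattice $\cH\leq\bH$.
\item[(ii)] The map $\Theta:\cD(S,P)\to\prod_I\cD(S_I)\cong\cH^r$ has image of finite index and kernel isomorphic to $(\Z/3)^s$.
\item[(iii)] An element $f\in\cJ(S,P)$ lies in $\cK(S,P)$ if and only if $\Theta(f)=1$ and, for every block $P_i$ and every path $\alpha$ in $S_{P_i}$ with ends on the boundary, $f(\alpha)\alpha^{-1}$ is a product of cubes in $\pi_1(S_{P_i})$.
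\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $n$, the case of singletons being (\ref{boggi}). If $m=|P_0|-1\geq1$, Proposition~\ref{birman} and Lemma~\ref{outer} give a split exact sequence
$$1\to Q_m^{[3]}\to\cD(S,P)\to\cD(X,\hat P)\to1.$$
In particular, $\cD$ is trivial for a torus with two holes, and (i) follows.

The triples containing $\beta$ give, on $Q_m^{[3]}$, the map of Theorem~\ref{fibre}. The other triples give the map $\Theta_X$ of the surface $X$. So the image of $\Theta$ has finite index. The section maps $\ker\Theta_X$ into $\ker\Theta$. Indeed, its composition with the map to $\cD(S_I)$ is a component of $\Theta_X$, unless $I$ contains both $\beta$ and $\beta'$. In that case it factors through the group $\cD$ of a torus with two holes. Hence $\ker\Theta$ is an extension of $\ker\Theta_X$ by $(\Z/3)^{\binom{m-1}3}$. Since $\binom m4=\binom{m-1}4+\binom{m-1}3$, it has order $3^s$.

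For $f$ and $\alpha$ as in (iii), the class of $f(\alpha)\alpha^{-1}$ modulo cubes lies in $\wedge^3H_1(S_{P_i},\Z/3)$. It is additive in $f$. It vanishes on $\cK(S,P)$, since two-generator groups of exponent $3$ have class at most $2$. These homomorphisms are jointly injective on $\ker\Theta$. This follows from the inductive hypothesis and the last assertion of Theorem~\ref{fibre}, applied with an arc from $\beta'$ to $\beta$. We obtain (iii), and also that $\ker\Theta$ is elementary abelian.
\end{proof}

\begin{remark}
Let $S$ be a torus with three holes, embedded in a closed surface of genus $3$ with connected complement. Let $x,y\subset S$ be circles which meet twice and cut off pairs of pants containing two different pairs of holes. Take their common hole as $\beta$. Then $[\tau_x,\tau_y]$ is the lift to $[\tpi,\tpi]$ of a commutator of $z_1^{\pm1}$ and $z_2^{\pm1}$. This commutator lies in $\pi^{[3]}$, because $z_1z_2=[a,b]$. So $[\tau_x,\tau_y]$ is in the Johnson kernel, by the proof of Proposition~\ref{birman}. By Lemma~\ref{rho}, it acts on $\C^3$ as a nonzero translation. Thus no nonzero power of it is a product of twists along circles in $S$ which separate the closed surface.
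\end{remark}

\section{Surfaces of genus zero}\label{zero}

Let now $g=0$. For a set $I$ of holes, let $\pi_I$ and $\GG_{0,I}$ be the fundamental group and the pure mapping class group of the sphere punctured at $I$. We keep the notation of Proposition~\ref{birman}, and put $\hat P_0=P_0\ssm\{\beta\}$.

\begin{lemma}\label{planar}
Suppose that $h\in W^3\pi$ is trivial in $\pi_{P_i}$ for every outer block $P_i$, and in $\pi_{\hat P_0\cup\{j\}}$ for every hole $j$ of $X$. Then $h\in R$.
\end{lemma}
\begin{proof}
We work in $\pi/R$, with an interior base point, around which the lassos of a system are cyclically ordered. A lasso around a new hole can be added to a system in any position. A \emph{Hurwitz move} replaces consecutive lassos $(w,x)$ by $({}^wx,w)$, or conversely.

(a) \emph{If a system contains consecutive lassos around all holes of an outer block, their product $u$ commutes with every outer lasso $y$ of the system.} This is a defining relation if $y$ belongs to the same block. Otherwise, discard the remaining lassos, and complete $y$ to consecutive lassos for its own block, with product $u'$. Both $u'$ and $uu'$ bound lobes containing $y$.

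(b) \emph{Let $(w,x,y)$ be a cyclically ordered system, with $x,y$ outer and $w$ not in the block of $x$. Put $x'={}^wx$. Then $x'x^{-1}$ and $x^{-1}x'$ commute with $y$.} Insert after $x$ the missing lassos of its block, and write the product for this block as $xv=vx$. After the Hurwitz move, the product is $x'v=vx'$. By (a), both commute with $y$. If $w$ is outer, both commute with $w$ as well, and this does not require the third lasso $y$. For the opposite cyclic order, the same holds with $x'={}^{w^{-1}}x$.

(c) \emph{If $x,y$ are outer and $w$ belongs to neither of their blocks, then $w$ commutes with $[x,y]$, for any system $(w,x,y)$.} Apply (b) to $(w,x,y)$ and then to $(w,y,x')$. We get $[x,y]=[x',y]=[x',{}^wy]={}^w[x,y]$.

Fix a system $(z_j)$ around all holes, in which each block is consecutive. By (b) and (c), the commutator of two of its lassos from different outer blocks commutes with every $z_j$. These commutators generate a central subgroup $N_0$. By (a), it is generated by commutators of basis elements of the group $F$ in (\ref{basis}). So $N_0$ injects into $\pi/W^3\pi$.

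Let $x_1,\ldots,x_k$ be the lassos of an outer block $P_i$, with product $u$, and let $N_i$ be the commutator subgroup of $\la x_1,\ldots,x_k\ra$. On the latter group, conjugation by $x_1^{-1}$ agrees with a braid: the full twist which fixes $x_1$ and conjugates $x_2,\ldots,x_k$ by $x_1^{-1}u$. Conjugation by any $x_j^{-1}$ agrees with a conjugate of this braid. So $N_i$ is generated by the images of the $[x_j,x_l]$ under braids. By (c), it is centralized by the lassos of the other blocks, and hence it is normal. It injects into $\pi_{P_i}$, because the central subgroup $\la u\ra$ of $\la x_1,\ldots,x_k\mid[u,x_j]\ra$ meets the commutator subgroup trivially.

Let $N=N_0\prod_{i\neq0}N_i$. Modulo $N$, the outer lassos of the fixed system commute with each other. By (b), this property is preserved by Hurwitz moves, which connect all systems around all the holes. So any two outer lassos forming a system commute modulo $N$. Apply Lemma~\ref{lasso} to the surface cut along the arc of one of them. It shows that, for distinct outer holes $j$ and $l$, the normal closures of $z_j$ and $z_l$ commute modulo $N$.

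The free group $\pi$ is the free product of $\pi_{\hat P_0}$ and the groups $\la z_j\ra$, for $j$ outer. The kernel of $\pi\to\pi_{\hat P_0}$ is the free product, over $j$, of the kernels of $\pi_{\hat P_0\cup\{j\}}\to\pi_{\hat P_0}$. By hypothesis, $h$ lies in this free product and is trivial in the corresponding direct product. So its image in $\pi/R$ lies in $N$. The map to $\pi_{P_i}$ kills all the factors of $N$ except $N_i$, on which it is injective. Hence this image lies in $N_0$, and it is trivial because $h\in W^3\pi$.
\end{proof}

\begin{theorem}\label{genus0}
Let $g=0$. Then $\cK(S,P)$ is the kernel of the natural map
$$\cJ(S,P)\to\prod_{i,j}\GG_{0,P_i\cup\{j\}},$$
where $P_i$ ranges over the blocks and $j$ over the holes. The group $\cD(S,P)$ is trivial if $n\leq3$ or if all blocks have at most two elements. Otherwise, it is torsion free and surjects onto a free group of infinite rank.
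\end{theorem}
\begin{proof}
A $P$-separating circle has at most one point of $P_i\cup\{j\}$ on one of its sides. So $\cK(S,P)$ lies in the kernel.

Conversely, let $f$ be in the kernel. We may assume that $|P_0|\geq2$. By induction on $n$ and Proposition~\ref{birman}, we may also assume that $f\in\tpi$. Let $h\in W^3\pi$ be its projection, and let $I$ be one of the sets of holes in Lemma~\ref{planar}. Then $f$ is trivial in $\GG_{0,I\cup\{\beta\}}$. If $|I|\geq3$, the Birman exact sequence shows that $h$ is trivial in $\pi_I$. If $|I|\leq2$, this holds because $\pi_I$ is abelian. So $h\in R$ and $f\in\cK(S,P)$.

The groups $\GG_{0,I}$ are torsion free, and trivial for $|I|\leq3$. It remains to treat the case where there is a set $I$ of four holes, three of them in one block. The map $\GG(S)\to\GG_{0,I}$ is onto a free group of rank $2$, and it kills $\cK(S,P)$. Since $\GG(S)$ acts trivially on $H_1(S)$, the group $\GG(S)/\cJ(S,P)$ is solvable. So the image of $\cJ(S,P)$ is a nontrivial normal subgroup.

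This image lies in the commutator subgroup. To see this, apply Proposition~\ref{birman} to $S_I$: then $X$ is a pair of pants, $\cD(X,\hat P)=1$, and $\pi\cong\GG_{0,I}$. A nontrivial normal subgroup of infinite index in a free group has infinite rank.
\end{proof}

\section{The classification and the moduli stacks}

Theorems~\ref{genus1} and~\ref{genus0}, together with Putman's theorem for $g\geq2$, give the exact range in which the Johnson kernel is generated by separating twists.

\begin{theorem}\label{main}
For a partitioned surface $(S,P)$ of genus $g$, we have $\cJ(S,P)=\cK(S,P)$ if and only if $g\geq2$, or every block of $P$ has at most two elements, or $S$ is a pair of pants. In all other cases, $\cK(S,P)$ has infinite index in $\cJ(S,P)$.
\end{theorem}

By Proposition~\ref{comparison}, this settles the question for every connected subsurface of a closed surface of genus at least $2$.

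For $2g-2+n>0$, let $\wM^P_{g,n}\subset\wM_{g,n}$ be the open substack of curves in which no node separates two marked points of the same block. Let $\cJ^P_{g,n}$ be the image of $\cJ(S,P)$ in $\GG_{g,n}$.

\begin{corollary}
There is a short exact sequence
$$1\to\cD(S,P)\to\pi_1(\wM^P_{g,n})\to\GG_{g,n}/\cJ^P_{g,n}\to1.$$
Its kernel is described by Theorems~\ref{genus1} and~\ref{genus0}, and it is trivial exactly in the cases listed in Theorem~\ref{main}.
\end{corollary}
\begin{proof}
Small loops around the boundary divisors of $\wM^P_{g,n}$ correspond to the $P$-separating twists. So $\pi_1(\wM^P_{g,n})$ is the quotient of $\GG_{g,n}$ by the image of $\cK(S,P)$. The kernel of $\GG(S)\to\GG_{g,n}$ is generated by the boundary twists. By Lemma~\ref{boundary}, its intersection with $\cJ(S,P)$ is contained in $\cK(S,P)$.
\end{proof}

\end{document}
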